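\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\No}{\mathrm{N}}
\newcommand{\Ce}{\mathrm{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}

\title{Sylow Number Problem for integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Navarro asked whether the character table of a finite group determines the number of its Sylow $p$-subgroups. W. Kimmerle and I. K\"oster studied the corresponding problem for the integral group ring and solved it for $p$-constrained groups. We solve the group ring problem for all finite groups: if $\Z G$ and $\Z H$ are isomorphic, then $G$ and $H$ have the same number of Sylow $p$-subgroups for every prime $p$. The same holds for any pair of corresponding normal subgroups of $G$ and $H$.
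\end{abstract}

\maketitle

\section{Introduction}

The question how much of a finite group $G$ can be recovered from its integral group ring $\Z G$ goes back to G. Higman's thesis \cite{Higman}. Classical results show that $\Z G$ determines the character table of $G$, the power maps and the lattice of normal subgroups, see \cite{Sandling} for a survey. Using the classification of finite simple groups, W. Kimmerle, R. Lyons, R. Sandling and D. Teague added the chief factors to this list \cite{KLST}.

The group itself is not determined, as M. Hertweck showed \cite{HertweckIso}, and little is known in general about subgroups which are not normal. A basic invariant of this kind is the number $n_p(G)$ of Sylow $p$-subgroups of $G$, i.e.\ the index of a Sylow normalizer. G. Navarro asked whether it can be read off from the character table \cite{Navarro}, see \cite{Moreto} for a recent discussion. For group rings the question reads as follows.

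\medskip
\textit{Sylow Number Problem} \textbf{(SNP)}: Let $G$ and $H$ be finite groups such that $\Z G \cong \Z H$. Is $n_p(G) = n_p(H)$ for every prime $p$?
\medskip

G. Navarro and N. Rizo proved that $n_p(G)$ is determined by the character table and the $p$-power map if $G$ is $p$-solvable \cite{NavarroRizo}. The problem for group rings was taken up by W. Kimmerle and I. K\"oster, who gave a positive answer for $p$-constrained groups and for some further classes \cite{Koester, KimmerleKoester}. We remove all assumptions on $G$.

\begin{theo}\label{Main}
Let $G$ and $H$ be finite groups such that $\Z G \cong \Z H$. Then $n_p(G) = n_p(H)$ for every prime $p$, i.e.\ the Sylow Number Problem has a positive answer.
\end{theo}

An isomorphism of integral group rings associates to each normal subgroup $M$ of $G$ a normal subgroup $M^*$ of $H$, but it need not map $\Z M$ onto $\Z M^*$. Nevertheless our proof also gives the following more general statement.

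\begin{theo}\label{Normal}
Let $G$ and $H$ be finite groups such that $\Z G \cong \Z H$ and let $M$ and $M^*$ be corresponding normal subgroups. Then $n_p(M) = n_p(M^*)$ for every prime $p$.
\end{theo}

The difficulty lies in the non-abelian chief factors. Their contribution to $n_p(G)$ depends on how a Sylow $p$-subgroup permutes the simple factors and on the outer automorphisms it induces on them. We get this information mainly from the cohomology of the chief factor at suitable auxiliary primes. The proof uses the classification of finite simple groups. Since it needs more of $\Z G$ than the character table, it does not answer Navarro's original question.

\section{Preliminaries}

Throughout $p$ is a prime and $G$ and $H$ are finite groups with $\Z G = \Z H$. Multiplying the elements of $H$ by their augmentations, we may assume that they all have augmentation $1$. We first collect the known facts on this situation. For a) and b) see \cite{Passman}, \cite{Sandling} and \cite[\S 36]{Sehgal}, while c) is proved in \cite{KLST}.

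\begin{prop}\label{Known}\leavevmode
\begin{itemize}
\item[a)] The class sums of $G$ and $H$ coincide. Call $g \in G$ and $g^* \in H$ corresponding if they have the same class sum. Then $g$ and $g^*$ have the same order, their $j$-th powers correspond for every $j$, and the character of any $\mathbb{C}G$-module takes the same value on $g$ and $g^*$.
\item[b)] The elements corresponding to those of a normal subgroup $M$ of $G$ form a normal subgroup $M^*$ of $H$ of the same order. This defines an isomorphism between the lattices of normal subgroups. The maps $\Z G \to \Z(G/M)$ and $\Z H \to \Z(H/M^*)$ have the same kernel, so $\Z(G/M) = \Z(H/M^*)$, and corresponding elements have corresponding images.
\item[c)] If $N$ is a minimal normal subgroup of $G$, then $N \cong N^*$.
\end{itemize}
\end{prop}

We will use this freely, together with two consequences. Firstly, identify the class functions of $G$ and $H$ by a). Then a class function has the same average over the cosets $gM$ and $g^*M^*$, since this is also its average over the union of the conjugates of the coset. Secondly, if $g$ has order prime to a prime $r$, then the Brauer character of any $\overline{\mathbb{F}}_rG$-module takes the same value on $g$ and $g^*$. This follows from the surjectivity of the decomposition map, cf.\ \cite[Theorem 3.2]{HertweckBrauer}.

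For a finite group $N$ with Sylow $p$-subgroup $Q$ set $E(N) = \No_N(Q)/Q$. This is a $p'$-group. As in \cite{NavarroRizo}, we compute the order of a Sylow normalizer along a normal series with the help of the Brauer--Wielandt formula.

\begin{lemma}\label{Formula}\leavevmode
\begin{itemize}
\item[a)] Let $N$ be a normal subgroup of a finite group $M$, let $P$ be a Sylow $p$-subgroup of $M$ and $Q = P \cap N$. Then $PN/N \cong P/Q$ acts on $E(N)$ and
\[ |\No_M(P)| = |\No_{M/N}(PN/N)| \cdot |Q| \cdot |\Ce_{E(N)}(P)|. \]
\item[b)] \cite[Theorem A]{NavarroRizo} If a $p$-group $P$ acts on a $p'$-group $E$, then
\[ \log |\Ce_E(P)| = \frac{1}{(p-1)|P|} \sum_{x \in P} \bigl( p \log|\Ce_E(x)| - \log|\Ce_E(x^p)| \bigr). \]
\end{itemize}
\end{lemma}

\begin{proof}
Only a) needs a proof. By the Frattini argument $\No_M(P)$ maps onto $\No_{M/N}(PN/N)$. The kernel consists of those $n \in N$ with $[n,P] \subseteq Q$, so it is the preimage of $\Ce_{E(N)}(P)$ in $\No_N(Q)$.
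\end{proof}

The next lemma takes care of abelian chief factors. It combines the theorem of Weiss with an argument of Coleman \cite{Coleman}, as is done in work on the $F^*$-Theorem of Roggenkamp and Scott, see \cite{HertweckKimmerle}.

\begin{lemma}\label{Abelian}
Let $N \leq M$ be normal subgroups of $G$, where $N$ is an $r$-group for some prime $r$. Then there is an isomorphism $N^* \to N$ carrying the group of automorphisms induced by $M^*$ onto the group of automorphisms induced by $M$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2]{Weiss} a lattice over the $r$-adic integers $\Z_r$ for a finite $r$-group is a permutation lattice, provided it is free over some normal subgroup whose fixed points form a permutation lattice. Let $N^* \times N$ act on $\Z_rG$ by $(a,b)v = avb^{-1}$. This lattice is free over both factors. The element sums of $N$ and $N^*$ are equal and central, so $N^*$ acts trivially on the fixed points of $N$. Hence there is a basis permuted by $N^* \times N$.

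Both factors act freely on this basis and $N^*$ preserves each $N$-orbit. Some basis element $v$ has a unit as its augmentation, and we get an isomorphism $\vartheta: N^* \to N$ with $av = v\vartheta(a)$ for all $a \in N^*$. By symmetry there are an element $v'$ whose augmentation is a unit and an isomorphism $\vartheta': N \to N^*$ with $bv' = v'\vartheta'(b)$ for all $b \in N$.

Choose a coset $C$ of $M$ in $G$ on which the coefficients of $v'v$ sum up to a unit. Let $h \in M^*$. Then $v'hv$ has the same coefficient sum on $C$, as it has the same image in $\Z_r(G/M)$. With $\sigma_h(b) = \vartheta(\vartheta'(b)^h)$ we have $b \cdot v'hv = v'hv \cdot \sigma_h(b)$. So the coefficients of $v'hv$ are constant on the orbits of the action $g \mapsto bg\sigma_h(b)^{-1}$ of the $r$-group $N$ on $C$. Thus this action has a fixed point $g_h$, which means $\sigma_h(b) = b^{g_h}$ for all $b \in N$. It follows that $\vartheta(a^h) = \vartheta(a)^{g_1^{-1}g_h}$ for all $a \in N^*$, where $g_1^{-1}g_h \in M$. Hence $\vartheta$ embeds the first group of automorphisms into the second. By symmetry they have the same order.
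\end{proof}

For non-abelian chief factors we use cohomology. Let $r$ be an odd prime and $k = \overline{\mathbb{F}}_r$. For a finite group $N$ denote by $R(N)$ the quotient of $H^*(N,k)$ by the ideal generated by the elements of odd degree. This is a commutative graded algebra on which $\Out(N)$ acts, and $R(N_1 \times N_2) = R(N_1) \otimes R(N_2)$ by the K\"unneth formula. We write $R \rtimes X$ for the skew group algebra of a group $X$ acting on an algebra $R$.

\begin{lemma}\label{Skew}
Let $N$ be a normal subgroup of $G$ and set $X = G/N$ and $X^* = H/N^*$. Then the identification $kX = kX^*$ extends to an isomorphism of graded algebras $R(N) \rtimes X \cong R(N^*) \rtimes X^*$. In particular $R(N) \cong R(N^*)$ as graded $kX$-modules.
\end{lemma}

\begin{proof}
The right $kG$-module $kX$ is induced from the trivial $kN$-module. So by Shapiro's Lemma the Yoneda algebra $\Ext^*_{kG}(kX,kX)$ is $H^*(N,k) \rtimes X$, its component of degree $0$ being $kX$ acting by left multiplication. This algebra depends only on the ring homomorphism $kG \to kX$, and hence it is also $H^*(N^*,k) \rtimes X^*$. Factoring out the ideal generated by the elements of odd degree gives the first statement. The second follows by tensoring over $kX$ with the trivial module.
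\end{proof}

The following lemma allows us to recover a group from such an algebra. By a transvection on a $k$-space $V$ we mean an element $x \in \operatorname{GL}(V)$ of order $r$ such that $x-1$ has rank $1$.

\begin{lemma}\label{Rigid}
Let $V$ and $V'$ be finite-dimensional $k$-spaces and let $X \leq \operatorname{GL}(V)$ and $X' \leq \operatorname{GL}(V')$ be finite groups without transvections. Set $R = \Sym(V)$ and $R' = \Sym(V')$. Assume that $A = R \rtimes X = R' \rtimes X'$ as graded algebras and that the two augmentations of $A_0 = kX = kX'$ agree. Then $u^{-1}X'u = X$ for some unit $u$ of $A_0$.
\end{lemma}

\begin{proof}
Set $n = |X| = |X'|$. As the actions are faithful, $R$ is its own centralizer in $A$ and the centre of $A$ is $Z = R^X = R'^{X'}$. The fields of fractions $L$ and $L'$ of $R$ and $R'$ are Galois extensions of degree $n$ of the field of fractions $L_0$ of $Z$. View $A$ as a free right $R$-module and set
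\[ \mathcal{M} = \End_R(A) = \End_k(A_0) \otimes_k R. \]
Since $A \otimes_Z L_0$ is central simple over $L_0$, left multiplication by $L'$ and right multiplication by $L$ embed $\mathcal{L} = L' \otimes_{L_0} L$ into $\mathcal{M} \otimes_R L \cong M_n(L)$. The $L$-algebra $\mathcal{L}$ is commutative, separable and of dimension $n$. So it is its own centralizer and the matrix trace restricts to its usual trace. Thus $B = \mathcal{L} \cap \mathcal{M}$ is the centralizer of $R'$ in $\mathcal{M}$, and it is a graded commutative subalgebra. Let $B^\perp$ be the submodule of $\mathcal{M}$ orthogonal to $B$ under the trace form.

\smallskip
\textit{Claim:} $\mathcal{M} = B \oplus B^\perp$.
\smallskip

We have to show that the orthogonal projection onto $\mathcal{L}$ maps $\mathcal{M}$ into itself. Now $\mathcal{M}$ is the intersection of its localizations $\mathcal{M}_\mathfrak{q}$ at the primes $\mathfrak{q}$ of $Z$ of height one. So it is enough to find, for each such $\mathfrak{q}$, a full $R_\mathfrak{q}$-lattice in $\mathcal{L}$ which lies in $\mathcal{M}_\mathfrak{q}$ and is self-dual for the trace form.

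The rings $R_\mathfrak{q}$ and $R'_\mathfrak{q}$ are semilocal principal ideal domains. Let $\pi$ and $\pi'$ generate their radicals. If $x \in X$ lies in the inertia group of a prime $\mathfrak{p}$ of $R$ over $\mathfrak{q}$, then $(x-1)V \subseteq \mathfrak{p} \cap V$, and this space has dimension at most $1$. As there are no transvections, the inertia group has order $e$ prime to $r$. So the ramification is tame of index $e$ and the residue field extensions are separable. Moreover $(R_\mathfrak{q}/\pi R_\mathfrak{q}) \rtimes X$ is semisimple by Maschke's argument, since $R_\mathfrak{q}$ contains an element of trace $1$. Hence $\pi A_\mathfrak{q} = A_\mathfrak{q}\pi$ is the Jacobson radical of $A_\mathfrak{q}$, and its $e$-th power is $\mathfrak{q}A_\mathfrak{q}$.

The same holds for $R'$. Therefore the two ramification indices agree and $\pi' A_\mathfrak{q} = A_\mathfrak{q}\pi$. The latter shows that $t = \pi' \otimes \pi^{-1} \in \mathcal{L}$ lies in $\mathcal{M}_\mathfrak{q}$. Let $C$ be the $R_\mathfrak{q}$-algebra generated by $R'_\mathfrak{q}$ and $t$. This is a full lattice in $\mathcal{L}$ contained in $\mathcal{M}_\mathfrak{q}$. We have $\pi' = t\pi$ in $C$, and $t^e$ is the product of a unit of $R'_\mathfrak{q}$ and a unit of $R_\mathfrak{q}$. So $C/\pi C$ is a quotient of
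\[ \bigl( R'_\mathfrak{q}/\pi' R'_\mathfrak{q} \otimes_{Z_\mathfrak{q}} R_\mathfrak{q}/\pi R_\mathfrak{q} \bigr)[T] \big/ (T^e - \varepsilon) \]
for some unit $\varepsilon$. Hence it is separable over $R_\mathfrak{q}/\pi R_\mathfrak{q}$. Thus the discriminant of $C$ is a unit, which proves the claim.

Both summands in the claim are graded and $\mathcal{M}$ is generated over $R$ in degree $0$, so $B = B_0R$. The commutative algebra $B_0$ has a common eigenvector $u \in A_0$, and then $uR$ is stable under $B$. Since $B$ contains the left multiplications by $R'$, there is a homomorphism of $Z$-algebras $\vartheta: R' \to R$ such that $au = u\vartheta(a)$ for all $a \in R'$. It extends to an isomorphism $L' \to L$. So $\vartheta(R') = R$, these rings being the integral closures of $Z$.

The elements $ux$ with $x \in X$ are eigenvectors of $R'$ for the pairwise different homomorphisms $a \mapsto x^{-1}\vartheta(a)x$. Hence they are linearly independent and $u$ is a unit of $A_0$. Now $u^{-1}R'u = R$, so any $y \in u^{-1}X'u$ induces an automorphism of $R$ over $Z$. This automorphism is also induced by some $x \in X$. Then $x^{-1}y$ lies in $R \cap A_0 = k$ and has augmentation $1$, i.e.\ $y = x$.
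\end{proof}

Finally we need four standard consequences of the classification and of elementary number theory. If $S$ is a non-abelian finite simple group, then $\Out(S)$ is solvable. Further $S$ has a non-trivial cyclic Sylow subgroup \cite[Theorem 4.9]{KLST}, necessarily of odd order, and $S$ has a non-trivial irreducible character which extends to $\Aut(S)$ \cite[Theorems 2--4]{BCLP}. By Zsigmondy's Theorem \cite{Zsigmondy}, for integers $a \geq 2$ and $n \geq 3$ with $(a,n) \neq (2,6)$ there is a prime $r$ modulo which $a$ has order $n$. Such a prime is called a primitive prime divisor of $a^n-1$, and it satisfies $r \equiv 1 \bmod n$.

\section{Proof of main results}

Until the proof of Theorem \ref{Normal} let $N = S_1 \times \dots \times S_m$ be a minimal normal subgroup of $G$ with $\Ce_G(N) = 1$, where the $S_i$ are isomorphic to a non-abelian simple group $S$. The centralizer of a non-abelian minimal normal subgroup is the largest normal subgroup not containing it. So $N^* \cong N$ has trivial centralizer in $H$. Set $X = G/N$ and $X^* = H/N^*$. We first compare the Sylow subgroups of these quotients.

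\begin{lemma}\label{Count}
Let $P$ and $P^*$ be Sylow $p$-subgroups of $X$ and $X^*$ and let $\mathcal{K}$ and $\mathcal{K}^*$ be corresponding conjugacy classes of $p$-elements. Then $|\mathcal{K} \cap P| = |\mathcal{K}^* \cap P^*|$.
\end{lemma}

\begin{proof}
Let $r$ be an odd prime, possibly equal to $p$, for which $S$ has a non-trivial cyclic Sylow subgroup. Then $H^*(S,k)$ is the tensor product of a polynomial algebra on one generator of even degree and an exterior algebra on one generator of odd degree. So $R(N) = \Sym(V)$, where $V$ has one basis vector for each $S_i$ and $X$ acts on $V$ by monomial matrices. Likewise $R(N^*) = \Sym(V')$. A monomial matrix $x$ of order $r$ over $k$ involves an $r$-cycle, so $x-1$ has rank at least $r-1 \geq 2$ and $x$ is not a transvection.

Let $K$ be the kernel of $X$ on $V$. Since $V \cong V'$ as $kX$-modules, $K^*$ is the kernel of $X^*$ on $V'$. Factoring out the ideal generated by the augmentation ideal of $K$ in Lemma \ref{Skew}, we get
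\[ \Sym(V) \rtimes (X/K) \cong \Sym(V') \rtimes (X^*/K^*). \]
By Lemma \ref{Rigid} the groups $X/K$ and $X^*/K^*$ are conjugate in $k(X/K)$. Conjugation fixes class sums, and different class sums remain different over $k$. So there is an isomorphism $X/K \to X^*/K^*$ mapping every element to a corresponding one. Hence the statement of the lemma holds for these two quotients.

The group $K$ fixes every $S_i$, so it embeds into $\Out(S)^m$ and is solvable. It is therefore enough to see that the statement lifts from the quotient by a normal subgroup $U$ which is a $p$-group or a $p'$-group. Denote images modulo $U$ by bars. If $U$ is a $p$-group, then $U \leq P$ and $|\mathcal{K} \cap P| = |\bar{\mathcal{K}} \cap \bar{P}| \cdot |\mathcal{K}|/|\bar{\mathcal{K}}|$. If $U$ is a $p'$-group, then $p$-elements with the same image are conjugate and $|\mathcal{K} \cap P| = |\bar{\mathcal{K}} \cap \bar{P}|$. As corresponding classes have the same size, the lemma follows.
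\end{proof}

Next we consider a single $p$-element $x \in X$. Take a cycle of $x$ on $\{S_1,\dots,S_m\}$, say of length $l$, and a factor $S_i$ in this cycle. Then $x^l$ induces an outer automorphism of $S_i$. This gives a $p$-element $o \in \Out(S)$, which is determined by the cycle up to conjugacy. For a complex-valued class function $\alpha$ on the $p$-elements of $\Out(S)$ let $\alpha[x]$ be the sum of the values $\alpha(o)$ over all cycles of $x$. The same definition applies to $X^*$. We call $\alpha$ \emph{visible} if $\alpha[x] = \alpha[x^*]$ for all corresponding $p$-elements $x \in X$ and $x^* \in X^*$. The visible functions form a vector space.

\begin{lemma}\label{Visible}
The following functions are visible.
\begin{itemize}
\item[a)] The constant function $1$.
\item[b)] The function $\log \rho_r$ for a prime $r \neq p$, where $\rho_r(o)$ is the proportion of $r$-regular elements in the coset $o \subseteq \Aut(S)$.
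\item[c)] The function $o \mapsto \dim \Ce_{J_d}(o)$ for $d \geq 1$, where $r \neq p$ is an odd prime for which $R(S)$ is a polynomial algebra and $J_d$ is the component of degree $2d$ of $R(S)_+/R(S)_+^2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Choose a prime $r$ as in the proof of Lemma \ref{Count}. Let $Y_1 = \{s \in S \mid s^r = 1\}$ and $Y = \{n \in N \mid n^r = 1\}$. For $n \in Y$ let $w(n)$ be the number of its non-trivial coordinates. Set $a = |Y_1|$ and let $b$ be the number of ways to write a given element $s \in S$ of order $r$ as a product of two elements of $Y_1$. The sum of a character over $Y_1$ is rational, so the character formula for $b$ and Galois conjugation show that $b$ depends only on $\langle s \rangle$. As the subgroups of order $r$ are conjugate, $b$ does not depend on $s$ at all. Clearly $0 < b \leq a$. If $b = a$, then $Y_1$ is stable under multiplication by all elements of order $r$ and hence by $S$, which is absurd. So $b < a$.

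An element $n \in Y$ is a product of two elements of $Y$ in exactly $a^{m-w(n)}b^{w(n)}$ ways. This number is a coefficient in the square of the element sum of $Y$, and this sum is the same for $G$ and $H$. Hence $w(n) = w(n^*)$ for corresponding elements.

Let $\chi$ be an irreducible character of $G$ lying over the irreducible character $\theta_1 \times \dots \times \theta_m$ of $N$. Then, for an indeterminate $t$,
\[ \sum_{n \in Y} \frac{\chi(n)}{\chi(1)}\, t^{w(n)} = \prod_{i=1}^m \bigl(1 + \mu(\theta_i)t\bigr), \quad \text{where} \quad \mu(\theta) = \sum_{1 \neq s \in Y_1} \frac{\theta(s)}{\theta(1)}. \]
We have $\mu(\theta) = a-1$ if and only if $\theta$ is trivial. So the number of trivial $\theta_i$ does not change when $\chi$ is viewed as a character of $H$.

Now take a non-trivial irreducible character of $S_1$ extending to $\Aut(S_1)$. View an extension as a character of $\No_G(S_1)$ and induce it to a character $\chi$ of $G$. Then $\chi$ is irreducible, and $\chi_N$ is a sum of $m$ irreducible characters, the $i$-th being non-trivial exactly on $S_i$. By the preceding paragraph every constituent of $\chi_{N^*}$ is also non-trivial on exactly one simple factor. Since $H$ is transitive on the factors and $\chi_{N^*}$ has norm $m$, there is exactly one constituent for each factor, and it has multiplicity $1$.

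The average of $|\chi|^2$ over a coset $x \in X$ is the trace of $x$ on the algebra of $N$-endomorphisms of a module affording $\chi$. So it is the number of factors fixed by $x$, and the same holds for $X^*$. Applying this to all powers, we see that corresponding elements have the same number of cycles.

b) Note that $\rho_r(o) > 0$, as the coset $o$ contains a $p$-element. The cycle lengths $l$ of a $p$-element $x \in X$ are prime to $r$. So an element $g$ of the coset $x$ is $r$-regular if and only if, for every cycle, the automorphism induced by $g^l$ on a chosen factor in the cycle is $r$-regular. As $g$ runs through $x$, these automorphisms are distributed uniformly and independently in the respective cosets $o$. Hence $(\log\rho_r)[x]$ is the logarithm of the proportion of $r$-regular elements in $x$. This proportion is the same for $x^*$.

c) The algebra $R(N)$ is polynomial. The component $J_d(N)$ of degree $2d$ of its space of indecomposables is the direct sum of one copy of $J_d$ for each $S_i$. Let $\varphi_d$ be the Brauer character of $X$ on the component of degree $2d$ of $R(N)$. For a $p$-element $x \in X$ we have, lifting eigenvalues to characteristic $0$,
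\[ \sum_{d \geq 0} \varphi_d(x)t^d = \prod_{d \geq 1} \det\bigl(1 - xt^d \mid J_d(N)\bigr)^{-1}. \]
By Lemma \ref{Skew} the left hand side is the same for $x^*$. The coefficient of $t^d$ on the right is the Brauer character of $J_d(N)$ at $x$ plus a term depending only on the eigenvalues of $x$ on the $J_j(N)$ with $j < d$. Applying this to all powers of $x$, induction on $d$ shows that $x$ and $x^*$ have the same eigenvalues on $J_d(N)$ and $J_d(N^*)$. The multiplicity of the eigenvalue $1$ is the sum of the numbers $\dim \Ce_{J_d}(o)$ over the cycles.
\end{proof}

Let $Q$ be a Sylow $p$-subgroup of $S$. Any $p$-element $o \in \Out(S)$ is represented by a $p$-element $g \in \Aut(S)$ normalizing $Q$. Set
\[ c(o) = |\Ce_{E(S)}(g)|. \]
By Lemma \ref{Formula} this is the index of a Sylow $p$-subgroup of $S\langle g \rangle$ in its normalizer. So it depends only on the conjugacy class of $\langle o \rangle$.

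\begin{prop}\label{Simple}
The function $\log c$ is visible.
\end{prop}

\begin{proof}
By Lemma \ref{Visible} a) we may assume that $p$ divides $|\Out(S)|$. We use the classification of finite simple groups, regarding $A_6$ as $\PSL(2,9)$.

\medskip
\textit{Case 1:} One of the following holds.
\begin{itemize}
\item[(i)] $p = 2$ and $S = A_n$ with $n \neq 6$.
\item[(ii)] $p = 2$ and $S$ is sporadic or the Tits group.
\item[(iii)] $p = 2$ and $S = \PSp(2n,q)$ with $n \geq 1$ and $q \equiv 3,5 \bmod 8$.
\item[(iv)] $p = 3$ and $S = \PSL(3,q)$ with $q \equiv 4,7 \bmod 9$, or $S = \PSU(3,q)$ with $q \equiv 2,5 \bmod 9$.
\end{itemize}
As $q$ is not a $p$-th power in (iii) and (iv), the Sylow $p$-subgroups of $\Out(S)$ have order $p$ in all four situations. So $c$ and the $\rho_r$ are constant on the non-trivial $p$-elements $o$. By Lemma \ref{Visible} a) and b) it is enough to find a prime $r \neq p$ with $\rho_r(o) \neq \rho_r(1)$.

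There is a prime $r \neq p$ such that no element of the coset $o$ centralizes a Sylow $r$-subgroup $U$ of $S$. In (i) take an odd prime dividing $n(n-1)$, for then the centralizer of $U$ in the symmetric group is an $r$-group. In the other situations $o$ even moves a conjugacy class of $r$-elements of $S$. For (ii) such a prime is given in Table \ref{Sporadic}, see \cite{Atlas}. In (iii) and (iv) take the defining characteristic, since $o$ is diagonal and moves the classes of regular unipotent elements \cite[Chapter 14]{DigneMichel}.

\begin{table}[h]
\centering
\begin{tabular}{l|c||l|c}
$S$ & $r$ & $S$ & $r$ \\ \hline
$J_2$ & $5$ & $He$ & $17$ \\
$McL$ & $7$ & $J_3,\ HN$ & $19$ \\
$M_{12},\ M_{22},\ HS$ & $11$ & $Fi_{24}'$ & $29$ \\
$Suz,\ Fi_{22},\ {}^2F_4(2)'$ & $13$ & $O'N$ & $31$
\end{tabular}
\smallskip
\caption{Orders of elements whose class is moved by $\Out(S)$.}\label{Sporadic}
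\end{table}

Let $U$ act by conjugation. Then the number of $r$-regular elements in $o$ is divisible by $r$. The number of $r$-regular elements in $S$ is congruent to $|O_{r'}(\Ce_S(U))|$ modulo $r$, so it is not divisible by $r$. Thus $\rho_r(o) \neq \rho_r(1)$.

\medskip
In all remaining cases $S = \mathbf{S}^F/Z(\mathbf{S}^F)$, where $\mathbf{S}$ is a simply connected simple algebraic group over $\overline{\mathbb{F}}_\ell$ and $F$ is a Steinberg endomorphism. If $\mathbf{S}$ is of type $B_2$ or $F_4$ with $\ell = 2$, or of type $G_2$ with $\ell = 3$, let $\phi$ be the exceptional isogeny whose square is the standard Frobenius map over $\mathbb{F}_\ell$. Otherwise let $\phi$ be this Frobenius map itself. Then $F = \gamma\phi^f$, where $f \geq 1$ and $\gamma$ is a possibly trivial graph automorphism of the algebraic group $\mathbf{S}$. Let $\Gamma$ be the group of graph automorphisms of $\mathbf{S}$ commuting with $\gamma$ and let $D \leq \Out(S)$ be the group of diagonal automorphisms. By \cite[Theorem 2.5.12]{GLS} the group $\Lambda = \Out(S)/D$ is $C_f \times \Gamma$, if $\gamma = 1$, and is cyclic of order $f|\gamma|$ otherwise. In both cases the cyclic group is generated by $\phi$.

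\smallskip
\textit{Claim:} $c(o)$ depends only on the image of $o$ in $\Lambda$.
\smallskip

Let $\tilde{S}$ be the group of inner-diagonal automorphisms. It is enough to show that $\No_{\tilde{S}}(Q)$ induces a $p'$-group on $E(S)$, because $p$-elements which are congruent modulo a normal $p'$-subgroup are conjugate. This is clear if $p$ does not divide $|D|$. Otherwise $p$ divides $q^2-1$, where $q = \ell^f$. Let $e \in \{1,2\}$ be the order of $q$ modulo $p$, or modulo $4$ if $p = 2$. By \cite[Theorems 5.14 and 5.19]{Malle} the normalizer of a Sylow $p$-subgroup of $\mathbf{S}^F$ normalizes a Sylow $e$-torus, except in the situations (iii) and (iv) and for some groups $G_2(q)$, where $D = 1$. As $e \leq 2$, the centralizer of a Sylow $e$-torus is a maximal torus. So $\No_S(Q)$ normalizes a maximal torus $T$ of $\tilde{S}$, and $\tilde{S} = ST$. For the Sylow $p$-subgroup $T_p$ of $T$ we get
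\[ [\No_S(Q), T_p] \leq T_p \cap S \leq Q. \]
Thus $T_p$ normalizes $Q$ and acts trivially on $E(S)$. Since $T_p$ covers the Sylow $p$-subgroup of $D$, the claim follows.

We now recall the cohomology of $S$. Let $W$ be the Weyl group and $\mathcal{X}$ the character group of the standard maximal torus of $\mathbf{S}$. Call a prime $r$ \emph{admissible} if it does not divide $\ell|W|$, or if $\mathbf{S} = \SL_4$, $\ell = 2$ and $r = 3$. Such a prime is odd, is not a torsion prime of $\mathbf{S}$ and does not divide $|Z(\mathbf{S}^F)|$. By \cite[Theorem 1.4]{FriedlanderMislin} the cohomology of the discrete group $\mathbf{S}$ with coefficients in $k$ is that of the classifying space of the corresponding complex group. So restriction to the torus identifies it with the polynomial algebra $I = \Sym(\mathcal{X} \otimes k)^W$, with degrees doubled. At the prime $r$ the classifying space of $\mathbf{S}^F$ is the homotopy equalizer of $F$ and the identity on that of $\mathbf{S}$ \cite[Theorem 12.2]{Friedlander}. As in \cite[\S 2]{Quillen} it follows that $H^*(S,k) = H^*(\mathbf{S}^F,k)$ is the tensor product of
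\[ I \big/ \bigl(F(y)-y \mid y \in I\bigr), \]
embedded by restriction from $\mathbf{S}$, and an exterior algebra on generators of odd degree.

Let $I_d$ be the component of polynomial degree $d$ of $I_+/I_+^2$. The generators of $I$ can be chosen as eigenvectors of $F$. So $R(S)$ is a polynomial algebra and $J_d$ is the fixed space of $F$ on $I_d$. Since this identification is given by restriction, $D$ acts trivially on $J_d$, while $\phi$ and $\Gamma$ act as they do on $I_d$. The degrees of the generators and the eigenvalues of diagram symmetries are the usual ones, which appear in the order formulas of the groups of Lie type.

Let $\Pi$ be a Sylow $p$-subgroup of $\Lambda$. It is abelian. For a linear character $\lambda$ of $\Pi$ let $\delta_\lambda$ be the characteristic function of its kernel. The $\delta_\lambda$ span the space of those functions on $\Pi$ whose value at $o$ depends only on $\langle o \rangle$. Let $\mathcal{V}$ be the space of restrictions to $\Pi$ of visible functions factoring through $\Lambda$. Every $p$-element of $\Lambda$ is conjugate into $\Pi$, so by the claim we have to show that the restriction of $\log c$ lies in $\mathcal{V}$.

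\smallskip
\textit{Claim:} If $\lambda$ is trivial on $\Pi \cap \Gamma$, then $\delta_\lambda \in \mathcal{V}$.
\smallskip

The order $s$ of $\lambda$ is a power of $p$ dividing $f$, and by Lemma \ref{Visible} a) we may assume $s > 1$. Let $d$ be the Coxeter number of $W$, except that $d = n-1$ if $\mathbf{S} = \SL_n$ with $n$ odd. Then $d$ is even and $I_d$ is a line on which $\Gamma$ acts trivially. The map $\phi$ acts on it by $a = \ell^d$, if it is the Frobenius map, and by $a = -\ell^{d/2}$ otherwise. Suppose that $a$ has order $s$ modulo an admissible prime $r$. Then $r \neq p$ and $J_d = I_d$, and the kernel of $\Pi$ on this line is the kernel of $\lambda$. So by Lemma \ref{Visible} c) it remains to find such a prime.

If $a = \ell^d$, take a primitive prime divisor of $\ell^{ds}-1$. It is bigger than the Coxeter number and hence admissible. It exists unless $(\ell,d,s) = (2,2,3)$, and then we take $r = 7$. Otherwise $a$ is $-4$, $-64$ or $-27$ for the types $B_2$, $F_4$ and $G_2$ respectively. For $s = 2$ take $r = 3$, $7$ or $13$ respectively. For $s > 2$ take a primitive prime divisor of $|a|^s-1$, if $s$ is even, and of $|a|^{2s}-1$, if $s$ is odd. It is at least $5$ and so admissible. This proves the claim.

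\medskip
\textit{Case 2:} $p$ does not divide $|\Gamma|$. Then all $\delta_\lambda$ lie in $\mathcal{V}$ and we are done.

\medskip
\textit{Case 3:} $p$ divides $|\Gamma|$ and $S$ is not $\PSL(3,2^f)$ with $f \geq 2$ a power of $2$.

Here $\mathbf{S}$ is of type $A_{n-1}$ with $n \geq 3$, of type $D_n$ with $n \geq 4$ or of type $E_6$. Let $d$ be the largest odd integer not exceeding $n$, the integer $n$ or the integer $9$ respectively. For type $D_n$ with $n$ even, $I_d$ is a plane. An involution of $\Gamma$ has the eigenvalues $1$ and $-1$ on it, and for $n = 4$ the eigenvalues of a triality are the two primitive cube roots of unity. For the other types $I_d$ is a line on which the involution of $\Gamma$ acts by $-1$.

If $\gamma \neq 1$, set $s = f|\gamma|$. If $\gamma = 1$, let $s$ be any divisor of $f$ such that $f/s$ is a power of $p$. Then $\ell^d$ has order $s$ modulo some admissible prime $r \neq p$. Indeed, a primitive prime divisor of $\ell^{ds}-1$ is bigger than $d$, and bigger than $2d$ if $d$ is odd. So it does not divide $|W|$, whereas $p$ does. Such a divisor exists unless $\ell = 2$ and $(d,s)$ is $(6,1)$ or $(3,2)$. For $(6,1)$ the type is $D_6$ and we take $r = 7$. For $(3,2)$ we have $\mathbf{S} = \SL_4$, by our assumption on $S$ and since $\PSU(3,2)$ is not simple, and we take $r = 3$. We apply Lemma \ref{Visible} c) to this prime.

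Assume first $\gamma \neq 1$. Then $\ell^{df}$ has order $|\gamma|$ modulo $r$. So $J_d$ is a line and the cyclic group $\Lambda$ acts faithfully on it. Every character of $\Pi$ which is non-trivial on $\Gamma$ is faithful, so all $\delta_\lambda$ lie in $\mathcal{V}$.

Now assume $\gamma = 1$. Then $J_d = I_d$ and $\Pi = \Pi_0 \times \Gamma_0$, where $\Pi_0$ is the Sylow $p$-subgroup of $C_f$ and $\Gamma_0 \leq \Gamma$ has order $p$. The group $\Pi_0$ acts on $J_d$ by scalars through a character $\nu$, and by varying $s$ we can give $\nu$ any order dividing $|\Pi_0|$. Let $\epsilon$ be a non-trivial character of $\Gamma_0$. If $p = 2$, then $J_d$ affords $\nu\epsilon$ or $\nu + \nu\epsilon$. Since $\delta_\nu \in \mathcal{V}$, we get $\delta_{\nu\epsilon} \in \mathcal{V}$. The kernel of $\nu\epsilon$ depends only on the order of $\nu$, so again all $\delta_\lambda$ lie in $\mathcal{V}$. If $p = 3$, then $J_d$ affords $\nu\epsilon + \nu\epsilon^{-1}$ and we get $\delta_{\nu\epsilon} + \delta_{\nu\epsilon^{-1}} \in \mathcal{V}$. This sum also depends only on the order of $\nu$. Together with the $\delta_\nu$ these sums span all combinations of the $\delta_\lambda$ which are invariant under conjugation by an involution of $\Gamma$. The restriction of $\log c$ is such a combination.

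\medskip
\textit{Case 4:} $p = 2$ and $S = \PSL(3,2^f)$ with $f \geq 2$ a power of $2$.

Here $\Pi = \Lambda$. The argument of Case 3 works for all $s \neq 2$. So $\delta_\lambda \in \mathcal{V}$ for all $\lambda$, except possibly for the character $\lambda_0$ mapping both $\phi$ and the graph automorphism to $-1$. The group $E(S)$ is the image of the diagonal matrices, an abelian group of order $(2^f-1)^2/3$ on which $\phi$ acts by squaring. Its $\Lambda$-composition factors have prime order. By coprime action $\log c$ is a linear combination of the characteristic functions of the kernels of $\Lambda$ on these factors. The kernel of $\lambda_0$ can only belong to a factor on which squaring is inversion, i.e.\ to a factor of order $3$. But $9$ does not divide $2^f-1$, so the Sylow $3$-subgroup of $E(S)$ has order $3$. It is generated by the image of $\operatorname{diag}(\omega,1,\omega^{-1})$ with $\omega$ of order $3$, and this matrix is fixed by the graph automorphism. Hence $\delta_{\lambda_0}$ does not occur and $\log c$ lies in $\mathcal{V}$.
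\end{proof}

The main results now follow by induction.

\medskip
\textit{Proof of Theorem \ref{Normal}:} Let $G$ be arbitrary again. We use induction on $|M|$ and may assume $M \neq 1$. Let $N \leq M$ be a minimal normal subgroup of $G$ and let $P$ and $P^*$ be Sylow $p$-subgroups of $M$ and $M^*$. By induction $n_p(M/N) = n_p(M^*/N^*)$. So by Lemma \ref{Formula} a) it is enough to show
\begin{equation}\label{Goal}
|\Ce_{E(N)}(P)| = |\Ce_{E(N^*)}(P^*)|.
\end{equation}
If $N$ is a $p$-group, both sides are $1$. If $N$ is an abelian $p'$-group, then $E(N) = N$ and $P$ induces on $N$ a Sylow $p$-subgroup of the group of automorphisms induced by $M$. The same holds for $P^*$, so \eqref{Goal} follows from Lemma \ref{Abelian}.

Let $N$ be non-abelian. The subgroups $\Ce_G(N)$ and $\Ce_H(N^*)$ correspond, and factoring them out changes neither side of \eqref{Goal}. So we may assume that we are in the situation fixed at the beginning of this section. The group $\bar{P} = PN/N$ acts on $E(N) = E(S_1) \times \dots \times E(S_m)$. A cycle of $x \in \bar{P}$ with associated outer automorphism $o$ contributes the factor $c(o)$ to the number of fixed points of $x$. Hence
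\[ \log|\Ce_{E(N)}(x)| = (\log c)[x]. \]
By Lemma \ref{Formula} b) we obtain
\[ \log|\Ce_{E(N)}(P)| = \frac{1}{(p-1)|\bar{P}|} \sum_{\mathcal{K}} |\mathcal{K} \cap \bar{P}| \, \bigl( p\,(\log c)[x_\mathcal{K}] - (\log c)[x_\mathcal{K}^p] \bigr), \]
where $\mathcal{K}$ runs through the classes of $p$-elements of $X$ contained in $M/N$ and $x_\mathcal{K} \in \mathcal{K}$. The same formula holds for $H$. Since $\bar{P}$ is the intersection of $M/N$ with a Sylow $p$-subgroup of $X$, the numbers $|\mathcal{K} \cap \bar{P}|$ agree in the two formulas by Lemma \ref{Count}. The expressions in brackets agree by Proposition \ref{Simple}, as $p$-th powers of corresponding elements correspond. This proves \eqref{Goal}. \hfill $\qed$

\medskip
\textit{Proof of Theorem \ref{Main}:} Apply Theorem \ref{Normal} with $M = G$. \hfill $\qed$

\end{document}
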